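\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\per}{\operatorname{per}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{Contact numbers of small sphere packings, close packings and twinned crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(n)$ be the largest number of touching pairs among $n$ non-overlapping congruent balls in $\mathbb{R}^3$. Strachan recently determined $c(n)$ for $n\leq 9$. We prove that $c(10)=25$, $c(11)=29$ and $c(12)=33$, and that $c(n)<6n-4n^{2/3}$ for large $n$, where the best previous coefficient was $0.926$. For $n\geq128$ balls taken from any close packing we prove the upper bound $6n-6\sqrt[3]{2}n^{2/3}+\frac94$, and deduce that truncated octahedra are exactly optimal in this class. On the face-centered cubic lattice we determine the next term of the maximum, which has order $n^{1/3}$ and oscillates. Twinned crystals beat this lattice for a set of $n$ of lower density at least $\frac34$, which disproves a conjecture of Strachan.
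\end{abstract}

\section{Introduction}

We identify a packing of unit-diameter balls in $\mathbb{R}^3$ with its set $X$ of centers. Its \emph{contact number} $e(X)$ counts the pairs of centers at distance $1$, and $c(n)$ is the maximum of $e(X)$ over all packings of $n$ balls. The \emph{degree} of a ball is the number of balls it touches. Degrees are at most $12$ \cite{SW}, so the \emph{deficiency}
\[
D(X)=6|X|-e(X)=\tfrac12\sum_{x\in X}(12-\deg x)
\]
is a sum of non-negative terms. The planar problem goes back to Erd\H{o}s \cite{Erdos} and was solved by Harborth \cite{Harborth}. We refer to K.~Bezdek and Khan \cite{BK} for a survey.

Until recently $c(n)$ was known only for $n\leq5$. Strachan \cite{Strachan} gave a computer-assisted proof that $c(n)=3n-6$ for $6\leq n\leq9$. Enumerations made under rigidity assumptions \cite{AMB,HC} predict the values $25$, $29$ and $33$ for the next three cases, but do not prove them (see \cite{BK}). Our first result confirms these values. Its proof uses $c(9)=21$ and needs no further computer search.

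\begin{theorem}\label{The: Small}
$c(10)=25$, $c(11)=29$ and $c(12)=33$.
\end{theorem}

For large $n$ the best known upper bound is $c(n)<6n-0.926n^{2/3}$, due to K.~Bezdek and Reid \cite{BR}. Our second result improves the coefficient.

\begin{theorem}\label{The: General}
$c(n)<6n-4n^{2/3}$ for all sufficiently large $n$.
\end{theorem}

Let $c_A(n)$ be the maximum contact number when the centers lie on the face-centered cubic (FCC) lattice $A_3$. Improving on K.~Bezdek \cite{Bez12}, Strachan showed that $c_A(n)\leq 6n-5.345n^{2/3}$. He also derived $c_A(n)=6n-(1+o(1))6\sqrt[3]{2}n^{2/3}$ from a theorem of Barber and Erde \cite{BE}. Cicalese, Kreutz and Leonardi \cite{CKL} had determined the limit shapes for this lattice and for the hexagonal close packing. Using truncated octahedra, Strachan further proved that
\begin{equation}\label{Eq: Magic}
c_A(n)\geq 6n-6(8k^2-11k+4)\quad\text{if } n=16k^3-33k^2+24k-6 .
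\end{equation}
He made two conjectures for large $n$: that $c(n)=c_A(n)$, and that $c(n)$ equals the bound in \eqref{Eq: Magic} whenever $n$ has this form.

A \emph{close packing}, or Barlow packing, is a stack of translates of the unit triangular lattice in which every ball touches three balls of each adjacent layer. Each layer can be placed on the previous one in two ways, and both $A_3$ and the hexagonal close packing arise like this. Let $c_B(n)$ be the maximum contact number of $n$ balls taken from any close packing, so that $c_A(n)\leq c_B(n)\leq c(n)$. Our third result bounds $c_B(n)$, and proves Strachan's second conjecture within this class.

\begin{theorem}\label{The: Close}
For all $n\geq128$,
\[
c_B(n)<6n-6\sqrt[3]{2}\,n^{2/3}+\tfrac94 .
\]
If $n=16k^3-33k^2+24k-6$ with $k\geq3$, then
\[
c_A(n)=c_B(n)=6n-6(8k^2-11k+4).
\]
\end{theorem}

By \eqref{Eq: Magic}, the constant $\frac94$ cannot be replaced by anything below $\frac{21}{16}$. Our fourth result describes $c_A(n)$ between these special values. Write $\{x\}$ for the fractional part of $x$, and put
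\[
T=T(n)=(n/16)^{1/3},\qquad g(x)=2\sqrt{\{x\}}-2\{x\}.
\]
Note that $48T^2=6\sqrt[3]{2}n^{2/3}$.

\begin{theorem}\label{The: FCC}
$c_A(n)=6n-48T^2-\bigl(g(48T)+o(1)\bigr)T$.
\end{theorem}

Our fifth result disproves Strachan's first conjecture. It uses twinned truncated octahedra, which are familiar in cluster physics \cite{DW}.

\begin{theorem}\label{The: Twin}
We have
\[
c_B(n)\geq 6n-48T^2-\Bigl(\min_{j=0,1,2,3}g\bigl(48T-\tfrac j4\bigr)+o(1)\Bigr)T .
\]
Consequently $c(n)>c_A(n)$ for a set of $n$ of lower density at least $\frac34$, and $c(n)-c_A(n)\geq(\frac12-o(1))T$ along an infinite sequence of $n$.
\end{theorem}

Since $\max g=\frac12$, Theorems \ref{The: Close} and \ref{The: FCC} show that no close packing gains more than $(\frac12+o(1))T$ over $A_3$.

We have not been able to find the coefficient of $n^{2/3}$ for arbitrary packings. Our bounds leave a gap between $4$ and $6\sqrt[3]{2}=7.559\dots$, and Strachan's second conjecture also remains open outside close packings. We expect the following consequence of his first conjecture to survive.

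\begin{conjecture}
$c(n)=6n-(1+o(1))6\sqrt[3]{2}\,n^{2/3}$.
\end{conjecture}

\section{Two lemmas on kissing configurations}

In this section we prove the spherical estimates behind Theorems \ref{The: Small} and \ref{The: General}. A \emph{kissing configuration} is a subset of $\mathbb{S}^2$ with pairwise distances at least $60^\circ$. The directions from a ball to the balls touching it form one.

We measure lengths and areas in degrees, so a cap of radius $\sigma$ has area $360^\circ(1-\cos\sigma)$ and perimeter $360^\circ\sin\sigma$. We use the isoperimetric inequality in two forms: among sets of given area, caps have the least perimeter and the smallest neighborhoods.

Put $\beta=\arccos\frac13=70.528\ldots^\circ$. The equilateral triangle of side $60^\circ$ has angles $\beta$ and circumradius $\beta/2$. A triangle with sides $x,y$ enclosing the angle $\theta$ has area
\begin{equation}\label{Eq: Area}
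2\arctan\frac{t\sin\theta}{1+t\cos\theta},\qquad t=\tan\tfrac x2\tan\tfrac y2 .
\end{equation}
For $t<1$ this is concave in $\theta$ and at most $2\arcsin t$.

The first lemma adds a boundary term to the classical area argument of L.~Fejes T\'oth \cite{FT}.

\begin{lemma}\label{Lem: Hole}
Let $Y$ be a kissing configuration of $k$ points, $6\leq k\leq 11$, and let $\alpha\in\{60^\circ,90^\circ\}$. The set of points at distance at least $\alpha$ from $Y$ has area at most that of a cap of radius $\max(\rho_k-\alpha,0)$, where
\[
\begin{array}{c|cccccc}
k&6&7&8&9&10&11\\\hline
\rho_k&128^\circ&119.4^\circ&110.8^\circ&101.9^\circ&92.5^\circ&82.1^\circ
\end{array}
\]
\end{lemma}

\begin{proof}
Place an open cap of radius $\beta/2$ at each point of $Y$. No point lies in three caps, since $\|v_1+v_2+v_3\|\leq\sqrt6=3\cos(\beta/2)$ for distinct $v_i\in Y$. So the part of a cap that is nearest to its own center is the cap with disjoint circular segments removed. It splits into isosceles triangles with legs $\beta/2$, and sectors. The arcs of all these sectors form the boundary of the union of the caps.

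Each triangle has height at least $30^\circ$, so its apex angle $\theta$ is at most $\beta$. For $\theta=\beta$ its area is $\beta-60^\circ$. By concavity its area is at least $a\theta$, where $a=1-60^\circ/\beta>0.14928$. A sector of angle $\theta$ has area $a\theta$ plus $b$ times the length of its arc, where $b=\sqrt3(1-\sqrt{2/3}-a)>0.0592$.

Let $F$ be the complement of the caps, and let $\sigma$ be the radius of a cap with the same area. The perimeter of $F$ is at least $360^\circ\sin\sigma$, so adding up the pieces gives
\[
1+\cos\sigma-b\sin\sigma\geq ka .
\]
The left side decreases while it is positive, and it is less than $ka$ at $\sigma=\rho_k-35.3^\circ$. Hence $\sigma<\rho_k-\beta/2$. The $(\alpha-\beta/2)$-neighborhood of the set in the statement lies in $F$, so the lemma follows from the isoperimetric inequality.
\end{proof}

If $Y$ lies in an open hemisphere, let $\per Y$ be the perimeter of its spherical convex hull. Perimeter is monotone under inclusion of convex sets. The polar polygon of $\conv Y$ has area $360^\circ-\per Y$, and its side lengths are the exterior angles of $\conv Y$.

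\begin{lemma}\label{Lem: Perimeter}
Let $Y$ be a kissing configuration in an open hemisphere. If $|Y|=5$, $6$ or $7$, then $\per Y$ is at least $292.88^\circ$, $305.95^\circ$ or $314.5^\circ$, respectively.
\end{lemma}

\begin{proof}
We begin with three observations that hold whenever $|Y|\geq4$. In that case $\conv Y$ is a non-degenerate polygon. It has $h\leq5$ vertices, because $\per Y<360^\circ$. Let
\[
\ell(\theta)=\arccos\tfrac{1+3\cos\theta}{4}=2\arcsin\bigl(\tfrac{\sqrt3}{2}\sin\tfrac\theta2\bigr)
\]
be the base of the isosceles triangle with legs $60^\circ$ and apex angle $\theta$. This function is increasing and concave on $[0,180^\circ]$, with $\ell(\beta)=60^\circ$, $\ell(180^\circ-\beta)=90^\circ$ and $\ell(180^\circ)=120^\circ$.

\smallskip
\emph{(a) If some $o\in Y$ is not a vertex, then $\per Y$ is at least $270^\circ$, $292.88^\circ$ or $305.95^\circ$ for $h=3$, $4$ or $5$, respectively.}

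Suppose first that some vertex is more than $120^\circ$ from $o$. Together with two other vertices it spans a triangle containing $o$. Move the three vertices towards $o$ until their distances from $o$ are $120^\circ$, $60^\circ$ and $60^\circ$. The new triangle has perimeter $360^\circ-\ell(\theta_1)-\ell(\theta_2)+\ell(\theta_1+\theta_2)$ for some angles with $\theta_1+\theta_2\leq180^\circ$. By concavity this is at least $480^\circ-2\ell(90^\circ)>328^\circ$.

Otherwise all vertices have distance between $60^\circ$ and $120^\circ$ from $o$. For $r,r'$ in this range,
\[
\cos r\cos r'+\sin r\sin r'\cos\theta\leq\tfrac14(1+3\cos\theta).
\]
This is immediate if $\cos\theta\leq0$. If $\cos\theta>0$, write the left side as $\cos\theta\cos(r-r')+(1-\cos\theta)\cos r\cos r'$. So a side subtending the angle $\theta$ at $o$ has length at least $\max(60^\circ,\ell(\theta))$. This bound is constant on $[0,\beta]$ and concave and increasing on $[\beta,180^\circ]$, and the $h$ angles add up to $360^\circ$. For $h=3$ the sum is therefore least at the angles $\beta$, $180^\circ-\beta$, $180^\circ$, where it is $270^\circ$. For $h=4,5$ it is least when all angles but one equal $\beta$. This gives $180^\circ+\arccos(-\frac7{18})>292.88^\circ$ and $240^\circ+\arccos\frac{11}{27}>305.95^\circ$.

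\smallskip
\emph{(b) If the vertex $v$ has exterior angle $\varepsilon$, then}
\[
\per Y\geq\per(Y\setminus\{v\})+120^\circ-\ell(180^\circ-\varepsilon).
\]
Indeed, cut off the corner at $v$ by the isosceles triangle with legs $60^\circ$. The remaining polygon contains $Y\setminus\{v\}$.

\smallskip
\emph{(c) Some exterior angle is at least $\frac1h\sqrt{(360^\circ)^2-(\per Y)^2}$.} The exterior angles add up to $360^\circ$ minus the area of $\conv Y$, so this is the isoperimetric inequality.

\smallskip
Let $|Y|=5$. If $h=5$ then $\per Y\geq300^\circ$, and if $h=4$ we apply (a). Let $h=3$, and let $o,o'$ be the two points that are not vertices. The point $o'$ lies in a triangle spanned by $o$ and two vertices. Deleting the third vertex leaves perimeter at least $270^\circ$ by (a). Exchanging $o$ and $o'$ gives another vertex with this property. It is a different one, since the remaining hull has $o$ as a vertex in the first case and not in the second. If one of the two vertices has exterior angle at least $\beta$, then (b) gives $\per Y\geq300^\circ$. If not, the polar triangle has two sides shorter than $\beta$. Since $\tan^2(\beta/2)=\frac12$, its area is at most $60^\circ$ by \eqref{Eq: Area}, and again $\per Y\geq300^\circ$.

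Let $|Y|=6$ and suppose $\per Y<305.95^\circ$. By (a) we have $h\leq4$. By (c) some exterior angle exceeds $47^\circ$, and (b) gives $\per Y>292.88^\circ+14^\circ$, a contradiction.

Let $|Y|=7$ and suppose $\per Y<314.5^\circ$. By (c) some exterior angle exceeds $35^\circ$, and (b) gives $\per Y>305.95^\circ+8.6^\circ$, again a contradiction.
\end{proof}

\section{The contact number of ten, eleven and twelve balls}

In this section we prove Theorem \ref{The: Small}. The argument is a spatial counterpart of Harborth's angle count \cite{Harborth}.

For the lower bounds, take six balls forming a triangle of side $2$ in the triangular lattice. Place one ball above and one below each of its three corner triangles. These $12$ balls have $9+2\cdot12=33$ contacts. The corner balls of the middle layer have degree $4$ and do not touch each other. Deleting one or two of them leaves $29$ or $25$ contacts.

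For the upper bounds, let $n\in\{10,11,12\}$ be the least value for which a packing $X$ has more contacts than claimed. The numbers $21,25,29,33$ increase in steps of $4$, and $c(9)=21$ by \cite[Theorem 1]{Strachan}. So every degree in $X$ is at least $5$.

For $x\in X$, let $K_x\subseteq\mathbb{S}^2$ be the set of $\omega$ with $\langle\omega,y-x\rangle\leq0$ for all neighbors $y$ of $x$. These sets cover the sphere, since every linear functional has a maximum on $X$. If the directions to the neighbors do not lie in an open hemisphere, then $K_x$ has area zero. Otherwise $K_x$ is their polar polygon. Lemma \ref{Lem: Perimeter}, and Lemma \ref{Lem: Hole} with $\alpha=90^\circ$, give the following upper bounds.
\[
\begin{array}{c|ccccccc}
\deg x&5&6&7&8&9&10&11\\\hline
\text{area of }K_x&67.12^\circ&54.05^\circ&45.5^\circ&24^\circ&8^\circ&1^\circ&0^\circ
\end{array}
\]
In each case the area is at most $67.12^\circ-10.8^\circ(\deg x-5)$. Hence
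\[
720\leq67.12\,n-10.8\,(2e(X)-5n).
\]
For $n=10,11,12$ we have $e(X)\geq26,30,34$, so the right side is at most $649.6$, $684.32$ and $719.04$, respectively. This contradiction proves Theorem \ref{The: Small}.

\section{An upper bound for arbitrary packings}

In this section we prove Theorem \ref{The: General}. As in \cite{Bez12,BR}, we apply an isoperimetric inequality to a union of enlarged balls. The gain comes from Lemma \ref{Lem: Hole} and from estimating the vector area of each boundary piece. Areas now have their usual normalization.

Suppose that for arbitrarily large $n$ there is a packing $X$ of $n$ balls with $D=D(X)\leq4n^{2/3}$. Let $U$ be the union of the open balls of radius $1$ centered at $X$. Then $\vol U\geq n/\sqrt2$, as in \cite{Bez02}. Indeed, otherwise some translate of $A_3$ has fewer than $n$ points in $U$. Replacing these points by $X$, and repeating this with a large period, gives a packing denser than $A_3$. This contradicts the Kepler conjecture, proved by Hales \cite{Hales}.

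For $x\in X$ put
\[
F_x=\{\omega\in\mathbb{S}^2:x+\omega\in\partial U\},\qquad N_x=\int_{F_x}\omega\,d\omega .
\]
Every point of $F_x$ is at least $60^\circ$ from the directions to the neighbors of $x$. So $F_x$ is empty if $\deg x=12$, and at most $2D$ of these sets are non-empty. We always have $\|N_x\|\leq\pi$. If $F_x$ has area at most that of a cap of radius $\rho\leq90^\circ$, then $\|N_x\|\leq\pi\sin^2\rho$, because the cap maximizes the integral of a linear functional. For $k=6,\dots,11$, the ratios $\sin^2(\rho_k-60^\circ)/(12-k)$ are less than
\[
0.144,\quad0.149,\quad0.151,\quad0.149,\quad0.145,\quad0.142 .
\]
Also $\frac17<0.151$. By Lemma \ref{Lem: Hole}, $\|N_x\|\leq0.151\pi(12-\deg x)$ for every $x$, and so $\sum_x\|N_x\|\leq0.302\pi D$.

Let $\psi$ be a smooth probability density supported in the ball of radius $1$. Put $L=n^{1/6}$, $\psi_L(z)=L^{-3}\psi(z/L)$ and $u=\chi_U*\psi_L$. The divergence theorem gives
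\[
\nabla u(z)=-\sum_{x\in X}\int_{F_x}\psi_L(z-x-\omega)\,\omega\,d\omega .
\]
Replacing $\psi_L(z-x-\omega)$ by $\psi_L(z-x)$ changes each non-zero term by $O(1/L)$ in $L^1$. Hence $\int\|\nabla u\|\leq(0.302\pi+o(1))D$. Moreover $0\leq u\leq1$ and
\[
\int|u-\chi_U|\leq L\cdot\operatorname{area}(\partial U)\leq8\pi LD=o(n),
\]
so $\int u^{3/2}\geq(1-o(1))n/\sqrt2$. The sharp Sobolev inequality
\[
\int\|\nabla u\|\geq(36\pi)^{1/3}\Bigl(\int u^{3/2}\Bigr)^{2/3}
\]
now yields
\[
D\geq\Bigl(\frac{(18\pi)^{1/3}}{0.302\pi}-o(1)\Bigr)n^{2/3}=(4.04\ldots-o(1))n^{2/3}.
\]
This contradiction proves Theorem \ref{The: General}.

\section{The contact number of close packings}

In this section we prove Theorems \ref{The: Close}, \ref{The: FCC} and \ref{The: Twin}.

\subsection{An upper bound for close packings}

We prove Theorem \ref{The: Close} by matching the layers of a packing with slabs of a truncated octahedron. This is a discrete version of the Knothe--Gromov proof of the isoperimetric inequality \cite[Appendix I]{MS}.

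Let $b_1,b_2$ be unit vectors at an angle of $60^\circ$, and put $E=\{0,b_1,b_2\}$. For a finite subset $A$ of the triangular lattice that they generate, let $t(A)$ be the number of translates of $E$ contained in $A$. The merging argument in the next proof is the filling process studied in \cite{SS}.

\begin{lemma}\label{Lem: Layer}
For every non-empty finite $A$ there are $p,q>0$ such that
\[
|A|-\tfrac14\leq\tfrac16(4pq-p^2-q^2),\qquad 3|A|-e(A)\geq p+q,
\]
\[
|A+E|-|A|\geq p+\tfrac12,\qquad |A|-t(A)\geq p-\tfrac12,
\]
and the last two inequalities also hold with $-E$ and $q$ in place of $E$ and $p$.
\end{lemma}

\begin{proof}
Translating a component of $A$ until it touches the rest does not increase any of the left sides. So we may assume that $A$ is connected. Let $P$ and $Q$ be the sides of the smallest positive homothets of $\conv E$ and $-\conv E$ containing $A$. Put $p=P+\frac32$ and $q=Q+\frac32$.

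The two triangles intersect in the first triangle with three disjoint corners removed. These corners consist of $c_1,c_2,c_3\geq0$ rows, where $\sum c_i=2P-Q$. Thus $|A|\leq\binom{P+2}2-\sum\binom{c_i+1}2$, and convexity gives the first inequality. Being connected, $A$ meets $P+Q+3$ lattice rows in the three directions together. Each of them contributes at least $1$ to $3|A|-e(A)$, which gives the second inequality.

In coordinates with $\xi_1+\xi_2+\xi_3=0$, call a set $\{\xi:\xi_i\geq a_i\}$ with integers $a_i$ and side $s=-\sum a_i\geq0$ a triangle of weight $s+1$. If two such triangles contain equal or adjacent lattice points, then $\sum\max(a_i,a_i')\leq1$. They can then be merged into one triangle whose weight is at most the sum of their weights.

Start from the $|A|-t(A)$ points $y\in A$ with $y+E\not\subseteq A$, each of weight $1$, and merge as long as possible. If $y+b_1$ and $y+b_2$ are covered at the end, then they lie in the same triangle, and so does $y$. By downward induction in the direction $b_1+b_2$, all of $A$ is covered. As $A$ is connected, a single triangle covers it. Hence $|A|-t(A)\geq P+1$.

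Apply this to the connected set $A+E$, whose triangle has side $P+1$. Since $t(A+E)\geq|A|$, we get $|A+E|-|A|\geq P+2$. The statements for $-E$ follow by symmetry.
\end{proof}

For $w=(w_1,w_2)$ put
\[
R(w)=\tfrac12(w_1^2+4w_1w_2+w_2^2)=\tfrac34(w_1+w_2)^2-\tfrac14(w_1-w_2)^2 .
\]
The identity
\[
(w_1p+w_2q)^2-\tfrac23R(w)(4pq-p^2-q^2)=\tfrac13\bigl((2w_1+w_2)p-(w_1+2w_2)q\bigr)^2
\]
shows that, for $w_1,w_2\geq0$,
\begin{equation}\label{Eq: Weighted}
w_1p+w_2q\geq2\sqrt{R(w)\bigl(|A|-\tfrac14\bigr)} .
\end{equation}
The case $w=(1,1)$ is Harborth's bound $3|A|-e(A)\geq\sqrt{12|A|-3}$.

Now let $A$ and $A'$ be non-empty subsets of consecutive layers, with parameters $(p,q)$ and $(p',q')$, and with $f$ contacts between them. After translating the layers, a point $y$ of the lower layer touches either the points $y+E$ or the points $y-E$ of the upper one. Consider the first case. Counting contacts at the points of $A+E$, and then at the points of $A$, gives
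\[
f-|A'|\leq3|A|-|A+E|,\qquad f-2|A|\leq t(A').
\]
We average these inequalities, and do the same with the layers exchanged. Together with two trivial bounds, this shows that $f$ is at most each of
\[
3|A|,\qquad 2|A|+|A'|-\tfrac{p+p'}2,\qquad |A|+2|A'|-\tfrac{q+q'}2,\qquad 3|A'| .
\]
Let $w(\zeta)$ be the piecewise linear function on $[0,3]$ with values $(1,1)$, $(2,1)$, $(1,2)$, $(1,1)$ at $\zeta=0,1,2,3$. Interpolating between the four bounds gives
\begin{equation}\label{Eq: Interface}
f\leq(3-\zeta)|A|+\zeta|A'|-\tfrac12\bigl\langle w(\zeta)-(1,1),\,(p+p',q+q')\bigr\rangle .
\end{equation}
In the second case the two coordinates of $w(\zeta)$ are exchanged.

Put $r(\zeta)=R(w(\zeta))$. Then $r(\zeta)=3+3\zeta+\frac12\zeta^2$ on $[0,1]$, $r(\zeta)=\frac{27}4-(\zeta-\frac32)^2$ on $[1,2]$, and $r(3-\zeta)=r(\zeta)$. In particular $\int_0^3r=16$.

Let $X$ be a subset of a close packing with $n\geq128$ points, so that $T\geq2$. Closing up empty layers loses no contacts, so we may assume that $X$ occupies consecutive layers, with $n_1,\dots,n_m$ points. Define $0=\zeta_0<\dots<\zeta_m=3$ by
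\[
n_i=T^3\int_{\zeta_{i-1}}^{\zeta_i}r .
\]
Apply \eqref{Eq: Interface} with $\zeta_i$ between layers $i$ and $i+1$, and Lemma \ref{Lem: Layer} within each layer. By \eqref{Eq: Weighted},
\begin{equation}\label{Eq: Sum}
D(X)\geq\sum_{i=1}^m\Bigl((\zeta_i-\zeta_{i-1})n_i+2\sqrt{R(w^{(i)})\bigl(n_i-\tfrac14\bigr)}\Bigr).
\end{equation}
Here $w^{(i)}$ is the average of $w(\zeta_{i-1})$ and $w(\zeta_i)$, each possibly with its coordinates exchanged.

Fix $i$, and write $N=n_i$, $R=R(w^{(i)})$ and $I=(\zeta_{i-1},\zeta_i)$. Let $\lambda$ be the length of $I$, let $\kappa=|I\cap\{1,2\}|$, and put $\mu=\frac\lambda6+\frac{3\kappa}8$.

\begin{lemma}\label{Lem: Term}
$\lambda N+2\sqrt{R(N-\frac14)}\geq\frac{3N}T-1.1\mu-0.29\lambda$.
\end{lemma}

\begin{proof}
Let $\bar r$ be the mean of $r$ over $I$, and let $\hat r$ be the average of its values at the two endpoints. Let $u_1,u_2$ be the lengths of $I\cap[0,1]$ and $I\cap[2,3]$. The coordinate sum of $w$ changes by $u_1-u_2$ across $I$, so the parallelogram law gives $R\geq\hat r-\frac3{16}(u_1^2+u_2^2)$.

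The error formula for the trapezoid rule is $\bar r-\hat r=-\int_IKr''$, where $K(\zeta)=(\zeta-\zeta_{i-1})(\zeta_i-\zeta)/(2\lambda)$. The measure $-r''$ has density $2$ on $(1,2)$, density $2-3$ elsewhere, and atoms of mass $3$ at $1$ and $2$. We have $K\leq\lambda/8$ and $\int_IK=\lambda^2/12$, and the integral of $K$ over an end segment of length $u$ is at least $u^2/12$. Hence $\bar r-\hat r\leq\lambda\mu-\frac14(u_1^2+u_2^2)$, and so
\[
R\geq\bar r-\lambda\mu .
\]
Decreasing $R$ if necessary, we may also assume that $R\leq\bar r$.

Put $z=\sqrt{T\lambda}$, so that $N=T^2z^2\bar r$. Then
\[
\lambda N+2\sqrt{R\bigl(N-\tfrac14\bigr)}-\frac{3N}T=G-E_1-E_2,
\]
where
\begin{align*}
G&=T\bar r\,z(z+2)(z-1)^2,\\
E_1&=2\sqrt N\bigl(\sqrt{\bar r}-\sqrt R\bigr)\leq\gamma z^3\mu,\qquad \gamma=\frac2{1+\sqrt{R/\bar r}}\leq2,\\
E_2&=2\sqrt R\Bigl(\sqrt N-\sqrt{N-\tfrac14}\Bigr)\leq\frac{0.27}{Tz}=\frac{0.27\lambda}{z^3}.
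\end{align*}
We always have $\bar r\geq3$, and $\bar r\geq\frac{14}3$ if $\kappa\geq1$. If $\lambda\leq1$ then $\kappa\leq1$, so $\bar r\geq8\mu$ and $\gamma<1.04$. There are three cases.

Suppose $\lambda>1$. Then $z>\sqrt2$, $\kappa\geq1$ and $\mu\leq\frac54$. So
\[
G/z^3\geq\tfrac{28}3\bigl(z-\tfrac3z+\tfrac2{z^2}\bigr)>\tfrac52\geq\gamma\mu .
\]
Thus $G\geq E_1$, and $E_2\leq0.27\lambda$.

Suppose $\lambda\leq1$ and $z=1+s\geq1$. Then $G\geq16\mu(z+2)s^2$ and $z^3=1+3s+(z+2)s^2$. So
\[
E_1-G\leq\mu(1.04+3.12s-44s^2)\leq1.1\mu,
\]
and again $E_2\leq0.27\lambda$.

Suppose $z=1-s<1$. Then $\lambda<1$ and $E_1\leq1.04\mu$. It remains to show that $E_2-G\leq0.29\lambda$, which follows from
\[
N(z+2)s^2\geq0.27-0.29z^3 .
\]
If $z\leq\frac35$, the left side is at least $0.32$ because $N\geq1$. If $z\geq\frac35$, it is at least $11s^2$ because $N\geq12z^2$. The right side is at most $0.87s-0.02$, which is less than $11s^2$.
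\end{proof}

Over all layers, the values of $\lambda$ add up to $3$ and those of $\mu$ add up to at most $\frac54$. So \eqref{Eq: Sum} gives $D(X)\geq48T^2-2.245$, which is the first part of Theorem \ref{The: Close}.

For the second part let $k\geq3$ and $x=k-\frac{11}{16}$. Then $n\geq201$ and
\[
n=16x^3+\tfrac{21}{16}x+\tfrac{13}{128},\qquad D_0:=6(8k^2-11k+4)=48x^2+\tfrac{21}{16}.
\]
Since $x>2$, we have $T^6>(x^3+\frac{21}{256}x)^2>(x^2+\frac{41}{768})^3$. Therefore $48T^2>D_0+\frac54$ and $D(X)>D_0-1$. As $D(X)$ is an integer, $D(X)\geq D_0$. By \eqref{Eq: Magic}, this value is attained on $A_3$.

\subsection{Lower bounds from truncated octahedra and their twins}

From now on we rescale $A_3$ to $\Lambda=\{x\in\mathbb{Z}^3:x_1+x_2+x_3\text{ is even}\}$. Two points touch when they differ by a \emph{root}, that is, a coordinate permutation of $(\pm1,\pm1,0)$. A \emph{line} always means a lattice line in a root direction. For finite $S\subseteq\Lambda$, the deficiency $D(S)$ counts the maximal runs of $S$ along lines. So it is at least the number of lines meeting $S$, with equality if $S$ is the set of lattice points of a convex body.

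The level sets of the six functionals $\pm x_i$ are \emph{square layers}, and those of the eight functionals $\pm x_1\pm x_2\pm x_3$ are \emph{triangular layers}. Suppose a set $U$ in one layer is added to a set lying on one side of that layer. Each point of $U$ touches at most four old points in the square case, and at most three in the triangular case. So $D$ increases by at least
\begin{equation}\label{Eq: Add}
2|U|-e(U)\geq2\sqrt{|U|}\qquad\text{or}\qquad3|U|-e(U)\geq\sqrt{12|U|-3},
\end{equation}
respectively. The left sides count the runs of $U$. They give the exact increase if every point of $U$ touches four, respectively three, old points.

For even $b$ and $b/2<a\leq b$ put
\[
\Pi_{a,b}=\{x\in\Lambda:\max|x_i|\leq a,\ \textstyle\sum|x_i|\leq b\}.
\]
This is an octahedron with six square pyramids removed. With $M=b+1$ and $c=b-a$, counting points and lines gives
\begin{equation}\label{Eq: Count}
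|\Pi_{a,b}|=\tfrac13(2M^3+M)-c(c+1)(2c+1),\qquad D(\Pi_{a,b})=6M^2-6c(c+1).
\end{equation}

\begin{lemma}\label{Lem: Construction}
For each $j\in\{0,1,2,3\}$ there is an $n$-point subset of a close packing with deficiency at most $48T^2+(g(48T-\frac j4)+o(1))T$. For $j=0$ it can be taken in $\Lambda$.
\end{lemma}

\begin{proof}
For large $n$, choose an even $t$ with $n=16t^3+yt^2$ and $20\leq y\leq120$. Then $48T=48t+y+o(1)$ and $48T^2=48t^2+2yt+O(1)$. We first construct sets $X_j$ with
\begin{equation}\label{Eq: Base}
|X_j|=16t^3+y_jt^2+O(t),\qquad D(X_j)=48t^2+2y_jt+O(1),
\end{equation}
where $y_j=15+\frac{5j}4$. By \eqref{Eq: Count} we can take $X_0=\Pi_{2t,3t}$.

Let $H$ be the part of $X_0$ with $x_1+x_2+x_3\geq0$. The union of $H$ with its mirror image in the plane $x_1+x_2+x_3=0$ lies in a close packing. Since $X_0$ is centrally symmetric, this union has the same size and contact number as $X_0$. For $i=1,\dots,j$ in turn, add the set
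\[
U=\{x\in\Lambda:-x_1-x_2+x_3=3t+2i,\ \ x_1,x_2\leq-i,\ \ \tfrac{3t}2+i\leq x_3\leq2t\}
\]
together with its mirror image. Call the result $X_j$.

The set $U$ is a trapezoid with $\frac t2+O(1)$ rows. Their lengths decrease from $l=\frac{3t}2+O(1)$, in the mirror plane, to $t+1$. Hence $|U|=\frac58t^2+O(t)$ and $3|U|-e(U)=\frac{7t}2+O(1)$. Each $x\in U$ touches the old points $x+(1,1,0)$, $x+(1,0,-1)$ and $x+(0,1,-1)$. If $x$ lies in the mirror plane, then so do the last two, and $x$ touches four old points. There are $2e(U)-(l-1)$ contacts among the $2|U|-l$ new points. So each step adds $\frac54t^2+O(t)$ points and increases $D$ by
\[
2(3|U|-e(U))-3l-1=\tfrac52t+O(1).
\]
This proves \eqref{Eq: Base}.

Now fill the square grids $\{x\in\Lambda:x_1=2t+i,\ |x_2|+|x_3|\leq t-i\}$ for $i=1,2,\dots$ until there are $n$ points. Each new point touches four points of the previous layer. A full grid has $t^2+O(t)$ points and increases $D$ by $2t+O(1)$. The last grid receives $st^2$ points for some $s\in[0,1]$. Arranged as nearly as possible in a square, they increase $D$ by $2\sqrt s\,t+O(1)$. If $m$ grids precede the last one, then $y=y_j+m+s+o(1)$. So the final deficiency is $48T^2+(2\sqrt s-2s+o(1))t$. Since $s\equiv48T-\frac j4+o(1)\pmod1$ and $g$ is continuous, the lemma follows.
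\end{proof}

This proves the inequality in Theorem \ref{The: Twin} and the lower bound in Theorem \ref{The: FCC}. The rest of Theorem \ref{The: Twin} follows from Theorem \ref{The: FCC}, as we now check.

Distinct $x,x'\in[0,1)$ have $g(x)=g(x')$ only if $\sqrt x+\sqrt{x'}=1$. So the four values $g(x-\frac j4)$ are distinct for all but finitely many $x$ modulo $1$. By symmetry, each of them is the smallest on a set of measure $\frac14$. Thus $\min_jg(x-\frac j4)<g(x)$ on an open set of measure $\frac34$. On any compact part of this set the difference is bounded away from zero, and the sequence $48T=12(4n)^{1/3}$ is equidistributed modulo $1$. This gives the density statement. Letting $\{48T\}$ tend to $\frac14$ gives the last claim, since $g(\frac14)=\frac12$ and $g(0)=0$.

\subsection{The third term on the FCC lattice}

In this section we prove the upper bound in Theorem \ref{The: FCC}. Let
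\[
W=\{x\in\mathbb{R}^3:\max|x_i|\leq2,\ \textstyle\sum|x_i|\leq3\}.
\]
This truncated octahedron is homothetic to the zonotope generated by the roots, and each of its edges is a translate of a root. We use the following special case of \cite[Theorem 1.2]{BEKR}.

\begin{theorem}[Barber, Erde, Keevash, Roberts]\label{The: Stability}
Let $T\to\infty$. If $S\subseteq\Lambda$ has $(16+o(1))T^3$ points and $D(S)\leq(48+o(1))T^2$, then $S$ differs in $o(T^3)$ points from the set of lattice points of some translate $z+TW$.
\end{theorem}

The function $g$ is concave on $[0,1]$ and vanishes at both ends, so it is subadditive on $\mathbb{R}$. Also $g(-y)\leq y$ for $y\geq0$.

Put $\varphi(N)=48T(N)$, and call $D(S)-48T(|S|)^2$ the \emph{excess} of $S$. Let $\xi(N)$ be the least excess of an $N$-point subset of $\Lambda$. By Theorem \ref{The: Close} and Lemma \ref{Lem: Construction}, $-\frac94\leq\xi(N)\leq T(N)$ for large $N$. We must show that $\xi(n)\geq(g(\varphi(n))-o(1))T$.

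Fix $\delta\in(0,1)$. Following the idea of the selection principle of Cicalese and Leonardi \cite{CL}, choose an integer $N\in[n/2,2n]$ minimizing
\[
\Psi(N)=\xi(N)-(1-\delta)T\,g(\varphi(N))+|N-n|\,T^{-3/2},\qquad T=T(n).
\]
Comparison with $\Psi(n)$ gives $|N-n|=O(T^{5/2})$, so $T(N)=(1+o(1))T$. If $N$ changes by $yT^2$ with $y=o(T)$, then $\varphi(N)$ changes by $(1+o(1))y$ and $48T(N)^2$ changes by $(2+o(1))yT$. The last term of $\Psi$ changes by $o(|y|T)$.

Among the $N$-point sets of least excess, choose $S$ to minimize $\sum_{x\in S}\|x\|^2$. We will show that $S$ is the set of lattice points of a polytope, and then compute its excess.

\medskip\noindent\emph{Step 1: compression.}
Let $\mathcal V$ consist of the roots and the coordinate permutations of $(\pm2,0,0)$. We claim that $x\in S$ whenever $x'\in S$, $\|x\|<\|x'\|$ and $x'-x$ is an integer multiple of some $v\in\mathcal V$.

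The reflection exchanging $x$ and $x'$ preserves $\Lambda$. In each mirror pair with exactly one point in $S$, move that point to the side of the origin. This is the standard two-point symmetrization (compare \cite{Harper}). It loses no contacts, because two points on the same side are at least as close as either is to the mirror image of the other. If $x\notin S$, it decreases the sum of squared norms. This proves the claim. In particular, for $x\in\Lambda$,
\begin{equation}\label{Eq: Monotone}
x\notin S,\quad v\in\mathcal V,\quad\langle x,v\rangle\geq0\qquad\Longrightarrow\qquad x+v\notin S .
\end{equation}
The claim also shows that the reflection of any point of $S$ in $v^\perp$ is within distance $\|v\|$ of $S$. These reflections generate the symmetries of $W$. So every image of $S$ under such a symmetry is within distance $O(1)$ of $S$.

\medskip\noindent\emph{Step 2: the rough shape.}
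Take $z$ from Theorem \ref{The: Stability} and fix $\varepsilon>0$. Property \eqref{Eq: Monotone} is invariant under the symmetries of $W$, so consider a lattice point $x$ with $x_1\geq x_2\geq x_3\geq0$. Let $v$ range over the combinations of $(1,1,0)$, $(1,0,1)$ and $(2,0,0)$ with integer coefficients in $[0,\varepsilon T/10]$. By \eqref{Eq: Monotone}, if $x\notin S$ then no $x+v$ is in $S$. If $x\in S$ and $x_1\geq\varepsilon T$, then every $x-v$ is in $S$.

In both cases we obtain a number of points of order $\varepsilon^3T^3$, all within $O(\varepsilon T)$ of $x$. Therefore $S$ contains all lattice points of $z+(1-o(1))TW$, and every point of $S$ is within $o(T)$ of $z+TW$ or of the origin. Since $S$ is within $O(1)$ of $-S$, it follows that $\|z\|=o(T)$. Thus
\[
\Lambda\cap(1-o(1))TW\subseteq S\subseteq(1+o(1))TW .
\]

Bound each of the fourteen functionals by its maximum on $S$, and let $\Pi\supseteq S$ be the set of lattice points of the resulting polytope. This polytope has the combinatorial type of $W$, and its edges are $(1+o(1))T$ root steps long. An \emph{outer layer} of $S$ or $\Pi$ is the subset on which one of the functionals is maximal. The square outer layers of $\Pi$ have $(1+o(1))T^2$ points, and the triangular ones have $(3+o(1))T^2$.

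\medskip\noindent\emph{Step 3: $S$ misses only $o(T^2)$ points of each outer layer of $\Pi$.}
Fix $\varepsilon>0$, and let $U$ be an outer layer of $S$ with $yT^2$ points. Suppose that $U$ is square with $y\leq1-\varepsilon$, or triangular with $y\leq\frac12$. By \eqref{Eq: Add}, deleting $U$ lowers $D$ by at least $2\sqrt y\,T$. So it lowers the excess by at least $(1-o(1))g(y)T$. By subadditivity, the second term of $\Psi$ rises by at most $(1-\delta+o(1))g(y)T$. Hence $\Psi$ decreases, a contradiction.

Suppose next that $U$ is triangular with $\frac12\leq y\leq3-\varepsilon$. Now deleting $U$ lowers the excess by at least $(h(y)-o(1))T$, where $h(y)=\sqrt{12y}-2y$ is bounded away from zero. We reach the same contradiction, because $h\geq g$ on $[0,3]$. This inequality is clear on $[0,1]$, and $h\geq\frac12$ on $[1,2]$. For $0\leq s\leq1$, concavity of the square root gives
\[
h(3-s)-g(-s)=6\sqrt{1-s/3}-2\sqrt{1-s}-4\geq0 .
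\]

\medskip\noindent\emph{Step 4: $S=\Pi$.}
We first show that $\Pi\setminus S$ lies within $o(T)$ of the edges of $TW$. Suppose that $x\in\Pi\setminus S$ has distance at least $\varepsilon T$ from all edges. By symmetry we may take $x_1\geq x_2\geq x_3\geq0$. By Step 2, $x$ is within $o(T)$ of the facet $x_1=2T$ or of the facet $x_1+x_2+x_3=3T$. Each addition of $(1,1,0)$ moves it one layer outwards. After $o(T)$ additions we reach a point $x'$ of an outer layer of $\Pi$, and $x'\notin S$ by \eqref{Eq: Monotone}.

There are independent roots $v,v'$ parallel to this layer for which $\langle x',v\rangle$, $\langle x',v'\rangle$ and $\langle v,v'\rangle$ are all non-negative. By \eqref{Eq: Monotone}, no point $x'+iv+i'v'$ with $i,i'\geq0$ is in $S$. The number of such points in the outer layer is at least a constant times $\varepsilon^2T^2$. This contradicts Step 3.

Let $V=|\Pi\setminus S|$, and let $L$ be the number of lines that meet $\Pi$ but not $S$. Then $D(\Pi)\leq D(S)+L$. The length of the chords of our polytope in a root direction is a concave function on its projection, and each vertex of that projection is the image of an edge. So each of the $L$ lines contains at least $(1-o(1))T$ points of $\Pi$. These points stay within $o(T)$ of the edges of $TW$, so the line runs along an edge parallel to it. Two of the lines can therefore share a point of $\Pi$ only within $o(T)$ of a vertex. Hence $V\geq(1-o(1))TL$.

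We have $V=o(T^3)$, and $g(\varphi+y)\geq g(\varphi)-y$ for $y\geq0$. Thus
\[
\Psi(N+V)-\Psi(N)\leq L-(2-o(1))\frac VT+(1-\delta+o(1))\frac VT\leq(-\delta+o(1))\frac VT .
\]
By the choice of $N$, it follows that $V=0$.

\medskip\noindent\emph{Step 5: the excess of $\Pi$.}
By Step 1, the bounds defining $\Pi$ differ by $O(1)$ within each of the two families of functionals. So adding $O(1)$ outer layers turns $\Pi$ into a set $\Pi_{a,b}$ with $a=(2+o(1))T$ and $b=(3+o(1))T$. Stepping inwards along a root does not increase the functionals of the adjacent facets, so each added point touches four or three old points, as appropriate. A square layer therefore adds $(1+o(1))T^2$ points and increases $D$ by $(2+o(1))T$. For a triangular layer both quantities are three times as large. In total, the excess changes by $o(T)$ and $\varphi$ changes by an integer plus $o(1)$.

In \eqref{Eq: Count} write $c+\frac12=\frac M3+\eta$, so that $\eta=o(T)$, and put $J=\frac M3-\frac\eta8$. Then $48J=18M-6c-3$ is an integer. Expanding \eqref{Eq: Count} gives
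\[
|\Pi_{a,b}|=16J^3-\bigl(\tfrac{27}4+o(1)\bigr)T\eta^2+O(T),\qquad D(\Pi_{a,b})=48J^2-\tfrac{27}4\eta^2+\tfrac32 .
\]
Define $y$ by $\varphi(|\Pi_{a,b}|)=48J-y$. The first formula shows that
\[
yT=\bigl(\tfrac{27}4+o(1)\bigr)\eta^2+O(1),
\]
and in particular $y\geq-o(1)$. By the second formula, the excess of $\Pi_{a,b}$ is
\[
(2+o(1))yT-\tfrac{27}4\eta^2+\tfrac32=(1+o(1))yT+O(1)\geq(g(-y)-o(1))T .
\]
Since $\varphi(N)\equiv-y+o(1)\pmod1$, we conclude that $\xi(N)\geq(g(\varphi(N))-o(1))T$.

\medskip
It follows that $\Psi(n)\geq\Psi(N)\geq-o(T)$, that is,
\[
\xi(n)\geq(1-\delta)T\,g(48T)-o(T).
\]
As $\delta$ was arbitrary, this completes the proof of Theorem \ref{The: FCC}, and with it that of Theorem \ref{The: Twin}.

\end{document}
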